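\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[vmargin=3cm,hmargin=3cm]{geometry}
\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}

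\title{Nearly uniform matroidal representations of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Chebotarev's theorem on roots of unity, every subrepresentation of the regular representation of $\Z_p$ tropicalizes to a uniform matroid. We prove nonabelian counterparts, valid in all ranks up to an error of $\eps|G|$. For a large finite simple group, and more generally a quasirandom group, a generic subrepresentation with multiplicities proportional to the degrees has a nearly uniform matroid: every set slightly smaller than the rank is independent and every set slightly larger spans. Subrepresentations with the first property exist in every finite group whose $n$-th powers do not all commute, where $n$ depends only on $\eps$. For arbitrary finite groups we prove independence up to a factor of two, and this factor is sharp.
\end{abstract}

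\maketitle

\section{Introduction}

In the tropical representation theory of Giansiracusa and Manaker \cite{GM}, a subrepresentation of the Boolean regular representation $\B[G]$ of a finite group is a matroid on $G$ invariant under left translation. It is \emph{realizable} if it is the matroid of a subrepresentation of $\C[G]$. The uniform matroids $U_{d,G}$ are always invariant, and the question running through the second half of \cite{GM} is when they are realizable. They always are for $G=\Z_p$, by Chebotarev's theorem, whereas for abelian $G$ the matroid $U_{2,G}$ is realizable only if $G$ is cyclic. Marcus and Phillips \cite{MP} have since classified the invariant matroids of rank two, and Jun, Mincheva and Tolliver \cite{JMT} those of rank three.

The same realizability question is familiar elsewhere. It asks for an MDS group code over $\C$, or for a group orbit in general linear position (a \emph{full spark} group frame), and for $\Z_p$ the answer is Tao's uncertainty principle \cite{Tao}. Full spark orbits are known for projective representations of Heisenberg type \cite{LPW,Mal} and for certain semidirect products \cite{MO}, and Malikiosis and Oussa \cite{MO} raise the problem for general groups. Over finite fields, group codes of linear dimension and distance are known for special families such as dihedral and metacyclic groups \cite{BM,BW}. For general $G$, the available estimate is the multiplicative uncertainty principle of Meshulam \cite{Mes} (see also \cite{WW,BWZ}), which says that in rank $d$ every circuit has at least $|G|/(|G|-d)$ elements. At $d=|G|/2$ this bound is $2$, while the circuits of the uniform matroid have $|G|/2+1$ elements.

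Exact uniformity is fragile: a single Klein four-subgroup rules it out in a quarter of all ranks (Example \ref{ex:klein}). The aim of this paper is to show that uniformity up to an error of $o(|G|)$, for \emph{all} subsets at once, is a general feature of groups that are far from abelian.

\subsection{Summary of results}

Let $d_\rho$ be the degree of the irreducible representation $\rho$. A subrepresentation of $\C[G]$ has a \emph{type} $m=(m_\rho)$, where $0\le m_\rho\le d_\rho$ is the multiplicity of $\rho^\vee$. Those of a given type form an irreducible variety, and we write $M_m$ for the matroid of a generic one. It is a realizable tropical representation of rank $\sum m_\rho d_\rho$. Recall that $U_{d,G}$ is a \emph{truncation} of a matroid on $G$ when every $d$-element set is independent in that matroid.

\begin{thmx}\label{thm:A}
Let $G$ be any finite group.
\begin{enumerate}
\item If $m_\rho\ge ad_\rho$ for all $\rho$, then every set of at most $\frac12a|G|$ elements is independent in $M_m$. The constant $\frac12$ cannot be increased.
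\item Each $U_{d,G}$ is a truncation of a realizable tropical representation of rank at most $2d+\sqrt{c\,|G|}$, where $c$ is the number of conjugacy classes.
\item If $G$ is nonabelian, then $\C[G]$ has a subrepresentation of dimension at least $|G|/6$ in which every nonzero vector has more than $|G|/4$ nonzero coordinates.
\end{enumerate}
\end{thmx}

The groups showing that the factor of two is needed are the direct powers of the dihedral group of order eight, in which all squares commute. Our main result is that no constant factor is lost unless $G$ obeys a law of this kind.

\begin{thmx}\label{thm:B}
For every $\eps>0$ there are positive integers $n$ and $b_1,b_2,\ldots$ with the following property. Let $G$ be a finite group satisfying one of these conditions:
\begin{enumerate}
\item there are $x,y\in G$ with $x^ny^n\ne y^nx^n$;
\item $G$ is generated by $r$ elements and has no abelian normal subgroup of index at most $b_r$.
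\end{enumerate}
Then for every $1\le d\le|G|$, the uniform matroid $U_{d,G}$ is a truncation of a realizable tropical representation of rank at most $d+\eps|G|$.
\end{thmx}

In coding terms, these groups have complex group codes within $\eps|G|$ of the Singleton bound, for every prescribed distance. The theorem covers all large symmetric groups, general linear groups of rank at least two, and Heisenberg groups of order $p^3$.

Following Gowers \cite{Gow}, call a nontrivial group \emph{$D$-quasirandom} if its nontrivial irreducible representations all have degree at least $D$. For each $D$, all but finitely many nonabelian finite simple groups have this property. For such groups we control spanning sets as well, and we may prescribe the type.

\begin{thmx}\label{thm:C}
For every $\eps>0$ there is $D$ such that the following hold for every $D$-quasirandom group $G$.
\begin{enumerate}
\item Suppose that $a\le m_\rho/d_\rho\le b$ for all nontrivial $\rho$. Then in $M_m$ every set of at most $(a-\eps)|G|$ elements is independent, and every set of at least $(b+\eps)|G|$ elements is spanning.
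\item Choose a generic basis of each irreducible representation. Then every nonzero $f\in\C[G]$ satisfies
\[\frac{|\supp f|}{|G|}+\max_{\rho\ne1}\frac{\#\{\text{nonzero columns of }\rho(f)\}}{d_\rho}>1-\eps.\]
\end{enumerate}
\end{thmx}

Item (1) is an asymptotic nonabelian form of Chebotarev's theorem, and item (2) is the corresponding form of Tao's inequality $|\supp f|+|\supp\hat f|\ge p+1$.

Theorem \ref{thm:A} is a tangent space computation. For Theorems \ref{thm:B} and \ref{thm:C}, random matrix methods show that a set of the relevant size carries \emph{few} linear dependencies, but we need there to be \emph{none}. The bridge is Proposition \ref{prop:amp}: one dependency that persists for a generic subrepresentation forces, after the multiplicities are lowered slightly, a space of dependencies filling a fixed proportion of some right ideal. Its proof builds on the stationarity arguments of \AA dlandsvik \cite{Adl}, Nenashev \cite{Nen} and Blomenhofer--Casarotti \cite{BC}. The additional difficulty here is to handle arbitrarily many matrix blocks of unrelated sizes.

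\section{Generic subrepresentations}

Let $A=\C[G]$, with the inner product making $G$ an orthonormal basis. We take each irreducible representation $\rho$ to be unitary, on a space $V_\rho$, and write $f_\rho=\rho(f)$ for $f\in A$. Then $A\cong\bigoplus_\rho\End(V_\rho)$, with
\[f(g)=\sum_\rho\frac{d_\rho}{|G|}\tr\big(f_\rho\,\rho(g)^{-1}\big),\qquad \|f\|^2=\sum_\rho\frac{d_\rho}{|G|}\tr(f_\rho f_\rho^*).\]
For a set $\Sigma$ of irreducible representations, $A_\Sigma$ is the sum of the corresponding blocks. Every right ideal has the form
\[I=eA=\bigoplus_\rho\Hom(V_\rho,Y_\rho),\qquad \dim I=\sum_\rho d_\rho\dim Y_\rho=|G|\,e(1),\]
where $e_\rho$ is the orthogonal projection onto a subspace $Y_\rho\subseteq V_\rho$.

We write $L_f$ and $R_f$ for left and right multiplication by $f$, and $P_E$ for the orthogonal projection onto a subspace $E$. For $T\subseteq G$ let $\C^T\subseteq A$ be the span of $T$, and let $P_T$ be the projection onto it. The letter $\delta$ denotes the density $|T|/|G|$ whenever a set $T$ is under discussion. The operator, trace and Hilbert--Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$.

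\subsection{Types and their matroids}\label{sec:types}

For a type $m$, consider the $A$-module
\[\Omega_m=\bigoplus_\rho\Hom(\C^{m_\rho},V_\rho).\]
A point $\Gamma\in\Omega_m$ consists of $m_\rho$ \emph{columns} in $V_\rho$ for each $\rho$. The functions $g\mapsto\lambda(g\Gamma)$, for $\lambda\in\Omega_m^\vee$, form a subrepresentation of $A$ whose matroid is that of the vectors $(g\Gamma)_{g\in G}$. This orbit spans $\Omega_m$ exactly when every $\Gamma_\rho$ is injective, and then the subrepresentation has type $m$. Every subrepresentation of type $m$ arises in this way, on taking $\Gamma$ to be evaluation at the identity.

Thus $M_m$ is the matroid of a generic orbit in $\Omega_m$. A set is independent (or spanning) in $M_m$ if and only if it is so for at least one subrepresentation of type $m$.

Taking annihilators for the bilinear form $\sum f(g)f'(g)$ dualizes matroids, and it gives a bijection between subrepresentations of type $m$ and those of type $m^*$, where $m^*_{\rho^\vee}=d_\rho-m_\rho$. Hence $T$ is spanning in $M_m$ if and only if $G\setminus T$ is independent in $M_{m^*}$.

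\subsection{Generic kernels}

\begin{definition}
For a subspace $E\subseteq A$ and $\Gamma\in\Omega_m$, put
\[K(E,\Gamma)=\{f\in E: f\Gamma=0\},\qquad k(E,m)=\min_{\Gamma\in\Omega_m}\dim K(E,\Gamma).\]
\end{definition}

A set $T$ is independent in $M_m$ if and only if $k(\C^T,m)=0$. The number $k(E,m)$ is increasing in $E$, is upper semicontinuous as $E$ varies in a Grassmannian, and is unchanged when $E$ is multiplied on the right by a unit of $A$. The minimum is attained on a Zariski dense open subset of $\Omega_m$, over which the spaces $K(E,\Gamma)$ form a vector bundle. If $f(\Gamma)$ is a local holomorphic section and $f'\in E$ is its derivative in the direction $\Gamma'$, then
\begin{equation}\label{eq:der}
f'\Gamma=-f\Gamma'.
\end{equation}
This identity is a standard tool in the theory of locally linearly dependent operators \cite{BS,MS}.

\section{Arbitrary finite groups}

\subsection{Independence up to a factor of two}

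\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose that $T$ is dependent in $M_m$. Choose a nowhere vanishing local section $f(\Gamma)$ of $K(\C^T,\Gamma)$, and shrink its domain so that each $f(\Gamma)_\rho$ has constant rank $r_\rho$. Fix a point $\Gamma$ of the domain, and put $f=f(\Gamma)$ and $u=\sum d_\rho r_\rho>0$. Let $N\subseteq\C^T$ be the space of all directional derivatives of the section at $\Gamma$. By \eqref{eq:der},
\[\dim N\ge\dim f\Omega_m=\sum_\rho m_\rho r_\rho\ge au.\]

Since the ranks are constant, each $f'\in N$ maps $\ker f_\rho$ into $\im f_\rho$. Therefore $N\subseteq eA+Ae'$, where $e_\rho$ and $e'_\rho$ are the orthogonal projections onto $\im f_\rho$ and $(\ker f_\rho)^\perp$. The projections $L_e$ and $R_{e'}$ commute, so the projection onto $eA+Ae'$ is $L_e+R_{e'}-L_eR_{e'}$.

For two orthogonal projections, the trace of their product is at least the dimension of the intersection of their ranges. In particular $\tr(P_TL_eR_{e'})\ge1$, because $f=efe'\in\C^T$. In the basis $G$, all diagonal entries of $L_e$ and $R_{e'}$ equal $u/|G|$. Consequently
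\[au\le\dim N\le\tr\big(P_T(L_e+R_{e'}-L_eR_{e'})\big)\le2\delta u-1,\]
and so $\delta>a/2$. This is item (1), apart from sharpness, which is Example \ref{ex:dihedral} below.

For item (2), use all of $\C[G]$ if $2d\ge|G|$. Otherwise take $m_\rho=\lceil2d\,d_\rho/|G|\rceil$. The rank is at most $2d+\sum d_\rho\le2d+\sqrt{c\,|G|}$.

For item (3), take $m_\rho=\lceil d_\rho/2\rceil$ and $\Gamma$ generic. By item (1), the nonzero elements of the left ideal $K(A,\Gamma)$ have support larger than $|G|/4$. Its dimension is
\[\sum_\rho d_\rho\lfloor d_\rho/2\rfloor\ge\tfrac13\big(|G|-|G/[G,G]|\big)\ge|G|/6.\qedhere\]
\end{proof}

\subsection{Two obstructions}

\begin{example}\label{ex:dihedral}
Let $G$ be the direct product of $n$ copies of the dihedral group of order eight. In the two-dimensional real representation of one factor, six elements act by symmetric matrices and two by skew-symmetric ones. So if $\rho$ is an irreducible representation of $G$ with $j$ two-dimensional tensor factors, then $\rho(g)$ is symmetric on a set $T_\rho$ of density $\frac12(1+2^{-j})$ and skew-symmetric elsewhere.

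Suppose that $m_\rho<d_\rho$. Given $\Gamma$, choose $\xi\ne0$ with $\xi^{\mathsf T}\Gamma_\rho=0$, and let $f$ have $f_\rho=\xi\xi^{\mathsf T}$ and all other blocks zero. Then $f\Gamma=0$, and $f(g)$ is a multiple of $\xi^{\mathsf T}\rho(g)\xi$, which vanishes off $T_\rho$. Thus $T_\rho$ is dependent.

Taking $j=n$ and $m_\rho=d_\rho-1$, with all other multiplicities maximal, gives $a=1-2^{-n}$ and shows that the constant in Theorem \ref{thm:A}(1) is sharp. Moreover, $j$ is binomially distributed with parameters $(n,\frac12)$ under the Plancherel measure $d_\rho^2/|G|$. Hence for fixed $\eps>0$, \emph{every} realizable tropical representation of rank at most $(1-\eps)|G|$ has a dependent set of density $\frac12+o(1)$ as $n\to\infty$. The conclusion of Theorem \ref{thm:B} therefore fails for these groups, even though most of their irreducible representations, by Plancherel measure, have large degree.
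\end{example}

\begin{example}\label{ex:klein}
Suppose that $G$ has a subgroup $H\cong\Z_2\times\Z_2$ and that $U_{d,G}$ is realized by a subrepresentation, with $d=4j+2$. The vectors in this subrepresentation that vanish on $j$ chosen cosets $Hx$ form a two-dimensional $H$-module. Restricting them to one further coset realizes $U_{2,H}$, which is impossible by \cite{GM} since $H$ is abelian and not cyclic. So some error term is needed in Theorems \ref{thm:B} and \ref{thm:C}, even for alternating groups.
\end{example}

\section{From one dependency to many}

Throughout this section $E$ is an arbitrary subspace of $A$, and we abbreviate $k(E,m)$ to $k(m)$. The group plays no role here beyond supplying the blocks.

\subsection{The image of the generic kernel}

Let $U_\rho(\Gamma)\subseteq V_\rho$ be the sum of the spaces $\im f_\rho$ over all $f\in K(E,\Gamma)$. On a dense open subset of $\Omega_m$ it has a constant dimension $r_\rho(m)$ and defines a morphism to a Grassmannian. Let $\one_\sigma$ be the type with a single $1$ in position $\sigma$.

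\begin{lemma}\label{lem:stat}
The following hold whenever the types involved are nonnegative.
\begin{enumerate}
\item $r_\rho(m)\le r_\rho(m-\one_\sigma)$.
\item $r_\rho(m)\le k(m-\one_\rho)-k(m)\le r_\rho(m-\one_\rho)$.
\item If $r_\rho(m)=r_\rho(m-\one_\sigma)$ for every $\sigma$ with $m_\sigma>0$, then $U_\rho(\Gamma)$ is the same subspace for all generic $\Gamma\in\Omega_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Deleting a column from a generic $\Gamma$ gives a generic point $\Gamma^-$ of the smaller type, and $U_\rho(\Gamma)\subseteq U_\rho(\Gamma^-)$. This proves (1). Under the hypothesis of (3) the inclusion is an equality whichever column is deleted. So $U_\rho$ does not depend on any of the columns, and it is constant.

For (2), let the deleted column be $w\in V_\rho$. The map $K(E,\Gamma^-)\to V_\rho$ given by $f\mapsto f_\rho w$ has kernel $K(E,\Gamma)$ and image inside $U_\rho(\Gamma^-)$. To see that the image contains $U_\rho(\Gamma)$, extend any $f\in K(E,\Gamma)$ to a local section and vary only the column $w$, in an arbitrary direction $w'$. By \eqref{eq:der}, the derivative $f'$ lies in $K(E,\Gamma^-)$ and satisfies $f'_\rho w=-f_\rho w'$.
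\end{proof}

\subsection{Amplification}

We now lower the type until each $U_\rho$ is either constant or occupies a fixed proportion of $V_\rho$. Lowering one multiplicity can enlarge the images in all the other blocks, so the new type has to be chosen for all blocks at once. We choose it by maximizing a penalized kernel dimension.

\begin{proposition}\label{prop:amp}
Let $1/\eps$ be a positive integer and let $E\subseteq A_\Sigma$. Suppose that $d_\rho\ge200\eps^{-4}$ and $m_\rho\ge3\eps d_\rho$ for all $\rho\in\Sigma$. Put $m'_\rho=m_\rho-\lceil2\eps d_\rho\rceil$ for $\rho\in\Sigma$ and $m'_\rho=m_\rho$ otherwise. If $k(E,m)>0$, then there is a nonzero right ideal $I\subseteq A_\Sigma$ with
\[k(E\cap I,m')\ge\frac{\eps^5}{3136}\dim I.\]
\end{proposition}

\begin{proof}
Blocks outside $\Sigma$ have no effect, and we ignore them. Put $c_\rho(j)=j^2/(\eps^2d_\rho)$, and choose an integer vector $0\le t\le m$ maximizing
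\[\Psi(t)=k(m-t)-\sum_\rho\sum_{j=1}^{t_\rho}c_\rho(j).\]
Write $\tilde m=m-t$ and $r_\rho=r_\rho(\tilde m)$. Then $k(\tilde m)\ge\Psi(t)\ge\Psi(0)>0$. Comparing $t$ with $t-\one_\rho$ and using the upper bound in Lemma \ref{lem:stat}(2), we find
\begin{equation}\label{eq:rc}
r_\rho\ge c_\rho(t_\rho).
\end{equation}
This is trivially true when $t_\rho=0$ as well. Since $r_\rho\le d_\rho$, it follows that $t_\rho\le\eps d_\rho$.

Suppose that $U_\rho$ is not generically constant on $\Omega_{\tilde m}$. By Lemma \ref{lem:stat} there is $\sigma$, possibly equal to $\rho$, with $r_\rho(\tilde m-\one_\sigma)\ge r_\rho+1$. Let $\ell=6/\eps$ and $t'=t+\one_\sigma+\ell\one_\rho$. Our hypotheses ensure that $t'\le m$. Delete first the column in block $\sigma$ and then the $\ell$ columns in block $\rho$. By Lemma \ref{lem:stat}(1) and (2), this raises $k$ by at least $r_\sigma+\ell(r_\rho+1)$. As $\Psi(t')\le\Psi(t)$, we get
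\[r_\sigma+\ell(r_\rho+1)\le c_\sigma(t_\sigma+1)+\ell\,c_\rho(t_\rho+\ell+1).\]
Together with \eqref{eq:rc}, this gives
\[\ell\le\frac{2t_\sigma+1}{\eps^2d_\sigma}+\ell\,\frac{(\ell+1)(2t_\rho+\ell+1)}{\eps^2d_\rho}.\]
The first term on the right is at most $3/\eps=\ell/2$. Since $\ell+1\le7/\eps$, we deduce $2t_\rho+7/\eps\ge\eps^3d_\rho/14$. Now $7/\eps\le\eps^3d_\rho/28$, so $t_\rho\ge\eps^3d_\rho/56$, and \eqref{eq:rc} yields $r_\rho\ge\eps^4d_\rho/3136$.

Let $Y_\rho$ be the generic value of $U_\rho$ on $\Omega_{\tilde m}$ when this is constant, and let $Y_\rho=V_\rho$ otherwise. In both cases $r_\rho\ge(\eps^4/3136)\dim Y_\rho$. The right ideal $I=\bigoplus\Hom(V_\rho,Y_\rho)$ contains $K(E,\Gamma)$ for generic $\Gamma\in\Omega_{\tilde m}$. It is therefore nonzero, and $E\cap I$ has the same numbers $r_\rho$ at $\tilde m$ as $E$ has. Finally $\tilde m_\rho-m'_\rho\ge\eps d_\rho$, so Lemma \ref{lem:stat}(1) and (2), applied to $E\cap I$, give
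\[k(E\cap I,m')\ge\sum_\rho\eps d_\rho r_\rho\ge\frac{\eps^5}{3136}\dim I.\qedhere\]
\end{proof}

To prove that a set $T$ is independent, it is now enough to show that $k(\C^T\cap I,m')=o(\dim I)$ uniformly over right ideals $I$. The ideal may be very small compared with $A$. However, it is fixed before $\Gamma$ is chosen, so an estimate in expectation for a random $\Gamma$ will suffice. Each of the next two sections provides such an estimate.

\section{Groups with noncommuting powers}

Throughout this section we fix $h\in G$ and put $H=\langle h\rangle$. Call $\rho$ \emph{$\eta$-spread} if every eigenvalue of $\rho(h)$ has multiplicity at most $\eta d_\rho$. This forces $d_\rho\ge1/\eta$. A right ideal $I=\bigoplus\Hom(V_\rho,Y_\rho)$ is $\eta$-spread if every $\rho$ with $Y_\rho\ne0$ is, and sums over $\rho$ attached to $I$ will run over these $\rho$ only.

The algebra $\mathcal Y=\bigoplus\End(Y_\rho)$ acts on $I$ by left multiplication. The trace of $\alpha\in\mathcal Y$ on $I$ is $\Tr\alpha=\sum d_\rho\tr\alpha_\rho$. We call a subspace $E\subseteq I$ \emph{$(\delta,\eta)$-balanced} if
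\[\tr(P_E\,\alpha)\le\delta\Tr\alpha+\eta\dim I\qquad\text{for all }\alpha\in\mathcal Y\text{ with }0\le\alpha\le1.\]

\subsection{Degeneration along a cyclic subgroup}

The first step replaces $\C^T\cap I$ by a subspace invariant under right multiplication by $h$. As with the consecutive index monomials of \cite{Mal,MO}, the degeneration rests on Vandermonde minors. We randomize it in order to keep the limit balanced.

\begin{lemma}\label{lem:deg}
For every $\eta'>0$ there is $\eta>0$ with the following property. If $T\subseteq G$ and $I$ is an $\eta$-spread right ideal, then there is a $(\delta,\eta')$-balanced subspace $E\subseteq I$ with $Eh=E$ such that $k(\C^T\cap I,m)\le k(E,m)$ for all $m$.
\end{lemma}

\begin{proof}
Let $n=|H|$ and $\omega=\exp(2\pi\sqrt{-1}/n)$. Choose a unit $a$ modulo $n$ and a character $\psi$ of $H$, independently and uniformly. The primitive idempotents of $\C[H]$ are
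\[e_i=\frac1n\sum_{j\bmod n}\overline{\psi(h^{aj})}\,\omega^{-ij}h^{aj},\qquad0\le i<n.\]
For $x\in G$ put $n_x=|T\cap xH|$. In the basis $(xe_i)_i$ of $\C^{xH}$, the element $xh^{aj}$ has coordinates $(\psi(h^{aj})\omega^{ij})_i$. By the Vandermonde determinant, $\C^{T\cap xH}$ projects isomorphically onto the first $n_x$ coordinates.

Let $u_t=\sum_it^ie_i$, which is a unit for $t\ne0$. It follows that $\C^Tu_t$ converges, as $t\to0$, to
\[F=\operatorname{span}\{xe_i:x\in G,\ i<n_x\}.\]
Put $E=F\cap I$, so that $Eh=E$. Any limit point of $(\C^T\cap I)u_t$ lies in $E$, so semicontinuity gives $k(\C^T\cap I,m)\le k(E,m)$.

It remains to show that $E$ is balanced for some $a$ and $\psi$. Put $p_x=\sum_{i<n_x}e_i$. The vectors $\sqrt n\,xe_i$, with $x$ running over coset representatives and $i<n_x$, form an orthonormal basis of $F$. Regarding $0\le\alpha\le1$ in $\mathcal Y$ as a positive element of $A$, we obtain
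\[\tr(P_E\,\alpha)\le\tr(P_FL_\alpha)=\sum_\rho d_\rho\tr(\alpha_\rho\Theta_\rho),\qquad\Theta_\rho=\EE_{x\in G}\,\rho(xp_xx^{-1}).\]
The right side is at most $\delta\Tr\alpha+\sum_\rho d_\rho\sum_v\|(\Theta_\rho-\delta)v\|$, where $v$ runs over a fixed orthonormal basis of $Y_\rho$. The last sum does not involve $\alpha$. So it suffices to prove that $\EE_{a,\psi}\|(\Theta_\rho-\delta)v\|^2\to0$ as $\eta\to0$, uniformly over all data with $\rho$ being $\eta$-spread and $\|v\|=1$.

Take residues $j$ in $(-n/2,n/2]$ and write
\[p_x=\sum_j\overline{\psi(h^{aj})}\,\gamma_j(x)h^{aj},\qquad\gamma_j(x)=\frac1n\sum_{i<n_x}\omega^{-ij}.\]
Then $\EE_x\gamma_0(x)=\delta$, and $|\gamma_j(x)|\le1/(2|j|)$ for $j\ne0$. For an eigenvalue $\lambda$ of $\rho(h)$, let $\Pi_\lambda$ be the eigenprojection and let $\mu_\lambda=\tr\Pi_\lambda/d_\rho\le\eta$. Put
\[C_{j,\lambda}=\EE_x\,\gamma_j(x)\,\rho(x)\Pi_\lambda\rho(x)^{-1}.\]
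Schur's lemma gives $\EE_x\rho(x)\Pi_\lambda\rho(x)^{-1}=\mu_\lambda$, so $\|C_{j,\lambda}\|\le\mu_\lambda/(2|j|)$ by Cauchy--Schwarz.

Averaging over $\psi$ makes the terms with different $j$ orthogonal. For an $n$-th root of unity $z$, the average $\EE_az^a$ is the mean of the primitive roots of order $\ord z$, so its modulus is at most $1/\varphi(\ord z)$, where $\varphi$ is Euler's function. Hence
\[\EE_{a,\psi}\|(\Theta_\rho-\delta)v\|^2=\sum_{j\ne0}\EE_a\Big\|\sum_\lambda\lambda^{aj}C_{j,\lambda}v\Big\|^2\le\sum_{j\ne0}\frac1{4j^2}\sum_{\lambda,\lambda'}\frac{\mu_\lambda\mu_{\lambda'}}{\varphi\big(\ord((\lambda/\lambda')^j)\big)}.\]
Given $j$, $\lambda$ and a positive integer $q$, at most $|j|q^2$ values of $\lambda'$ make this order at most $q$. The inner sum is therefore at most
\[\min\Big(1,\ |j|q^2\eta+\max_{q'>q}\frac1{\varphi(q')}\Big).\]
Let $\eta\to0$ and then $q\to\infty$. Since $\sum j^{-2}$ converges, the claim follows.
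\end{proof}

\subsection{Balanced invariant subspaces}

An invariant subspace splits into many small pieces, and $\Gamma$ can be chosen independently on each. This lets us use the leave-one-out resolvent method familiar from the Marchenko--Pastur law \cite{SB}, here with matrix coefficients.

\begin{lemma}\label{lem:res}
For all $\eps,\kappa>0$ there is $\eta>0$ with the following property. Let $I$ be an $\eta$-spread right ideal, let $\delta\ge0$, and let $E\subseteq I$ be $(\delta,\eta)$-balanced with $Eh=E$. If $m_\rho\ge(\delta+\eps)d_\rho$ whenever $Y_\rho\ne0$, then $k(E,m)\le\kappa\dim I$.
\end{lemma}

\begin{proof}
Put $N=\dim I$. We may assume $N>0$, so that $\delta+\eps\le1$. Fix $s=2/(\eps\kappa)$ and assume $\eta\le\eps/2$, so that $m_\rho\ge2$. Implied constants depend only on $\eps$ and $s$.

\emph{Step 1: a random choice of $\Gamma$.} Identify $I$ isometrically with $\bigoplus Y_\rho\otimes X_\rho$, where $X_\rho=V_\rho^\vee$. The primitive idempotents $e_i$ of $\C[H]$ give orthogonal decompositions $X_\rho=\bigoplus_iX_{\rho,i}$, $I=\bigoplus_iI_i$ and $E=\bigoplus_iE_i$, with
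\[E_i\subseteq I_i=\bigoplus_\rho Y_\rho\otimes X_{\rho,i},\qquad x_{\rho,i}:=\dim X_{\rho,i}\le(\eta/\eps)\,m_\rho.\]
Choose independent Haar distributed isometric embeddings $X_{\rho,i}\to\C^{m_\rho}$. They define isometries
\[J_i:I_i\to\mathcal K:=\bigoplus_\rho Y_\rho\otimes\C^{m_\rho}\]
that commute with $\mathcal Y$. Let $\theta_i=J_i|_{E_i}$, and let $\theta:E\to\mathcal K$ be the sum of these maps. Then $\theta$ has the form $f\mapsto f\Gamma$ for some $\Gamma\in\Omega_m$, so $k(E,m)\le\dim\ker\theta$.

For an operator $M$ on $\mathcal K$, define $\Phi(M)\in\mathcal Y$ by taking the partial trace of each diagonal block $M_{\rho\rho}$ over $\C^{m_\rho}$ and dividing by $m_\rho$. We claim that if $\|M\|\le1$ and $M$ is independent of $J_i$, then, as operators on $I_i$,
\begin{equation}\label{eq:conc}
\EE\,\|J_i^*MJ_i-\Phi(M)\|_1=O(\sqrt\eta\,\dim I_i).
\end{equation}
Indeed, for $\sigma\ne\rho$ the $(\sigma,\rho)$ block of the difference has expected squared Hilbert--Schmidt norm
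\[\frac{x_{\sigma,i}}{m_\sigma}\cdot\frac{x_{\rho,i}}{m_\rho}\,\|M_{\sigma\rho}\|_2^2.\]
For $\sigma=\rho$, the operator $M_{\rho\rho}-\Phi(M)_\rho\otimes1$ is an array of traceless $m_\rho\times m_\rho$ matrices. Such matrices form an irreducible representation of the unitary group, of dimension $m_\rho^2-1$, and we are projecting a random conjugate onto a corner of dimension $x_{\rho,i}^2$. So this block contributes at most $x_{\rho,i}^2(m_\rho^2-1)^{-1}\|M_{\rho\rho}\|_2^2$. Since $\sum_\sigma\|M_{\sigma\rho}\|_2^2\le m_\rho\dim Y_\rho$, the total is at most $2(\eta/\eps)\dim I_i$. Now \eqref{eq:conc} follows by Cauchy--Schwarz.

\emph{Step 2: resolvents.} Put
\[S=\theta\theta^*=\sum_i\theta_i\theta_i^*,\qquad Q=(1+sS)^{-1},\qquad Q_i=(1+sS-s\theta_i\theta_i^*)^{-1},\]
and let $\beta=\Phi(Q)$. We have $\Phi(S)_\rho\le\sum_ix_{\rho,i}/m_\rho\le1/\eps$. Jensen's inequality, applied to the states $\langle\Phi(\cdot)_\rho y,y\rangle$ for unit vectors $y\in Y_\rho$, gives
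\[(1+s/\eps)^{-1}\le\beta\le1.\]
The operator $Q_i-Q$ is positive, of norm at most $1$ and rank at most $\dim E_i$. Hence the trace norm of $\Phi(Q_i)-\beta$ on $I_i$ is
\[\sum_\rho x_{\rho,i}\tr\Phi(Q_i-Q)_\rho\le(\eta/\eps)\tr(Q_i-Q)\le(\eta/\eps)\dim I_i.\]
Since $Q_i$ is independent of $J_i$, we deduce from \eqref{eq:conc} that
\[\sum_i\EE\,\big\|J_i^*Q_iJ_i-\beta|_{I_i}\big\|_1=O(\sqrt\eta\,N).\]
Let $B_i=\theta_i^*Q_i\theta_i$. Compress the last estimate to $E_i$, either directly or after multiplying by the bounded operator $\beta^{-1}$, which commutes with $J_i^*$. This gives, for operators on $E_i$,
\begin{equation}\label{eq:two}
\sum_i\EE\Big(\|B_i-P_{E_i}\beta P_{E_i}\|_1+\|\theta_i^*\beta^{-1}Q_i\theta_i-1\|_1\Big)=O(\sqrt\eta\,N).
\end{equation}

\emph{Step 3: two estimates for one trace.} The identity $Q\theta_i=Q_i\theta_i(1+sB_i)^{-1}$ yields
\begin{equation}\label{eq:Q}
1-Q=sQS=s\sum_iQ_i\theta_i(1+sB_i)^{-1}\theta_i^*.
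\end{equation}
Put $\nu=\sum_i\tr(1+sB_i)^{-1}$. Taking traces in \eqref{eq:Q} gives $\dim E-\nu=\tr(1-Q)\le\operatorname{rank}\theta$. Thus $k(E,m)\le\EE\nu$.

Let $z=\EE\Tr\beta^{-1}$. Since $\beta$ preserves each $I_i$, its compression to $E$ is the direct sum of its compressions to the $E_i$. On $E$ we have
\[s(1+sP_E\beta P_E)^{-1}\le(P_E\beta P_E)^{-1}\le P_E\beta^{-1}P_E.\]
By \eqref{eq:two}, the resolvent identity and the balance of $E$, it follows that
\[s\,\EE\nu\le\EE\tr(P_E\beta^{-1})+O(\sqrt\eta\,N)\le\delta z+O(\sqrt\eta\,N).\]
On the other hand, multiply \eqref{eq:Q} by $\beta^{-1}$ and take traces. The left side becomes $\sum m_\rho\tr(\beta_\rho^{-1}-1)$, a sum of nonnegative terms. Using \eqref{eq:two} on the right side, we get
\[(\delta+\eps)(z-N)\le s\,\EE\nu+O(\sqrt\eta\,N).\]
The last two displays give $\eps z\le N+O(\sqrt\eta\,N)$. Therefore
\[k(E,m)\le\EE\nu\le\frac N{\eps s}+O(\sqrt\eta\,N)=\frac{\kappa N}2+O(\sqrt\eta\,N),\]
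which is at most $\kappa N$ for small $\eta$.
\end{proof}

\subsection{Independence without the factor of two}

\begin{theorem}\label{thm:spread}
For every $\eps>0$ there is $\eta>0$ with the following property. Let $h\in G$, and let $m$ be a type with $m_\rho\ge ad_\rho$ for all $\rho$ and with $m_\rho=d_\rho$ whenever $\rho$ is not $\eta$-spread. Then every set of at most $(a-\eps)|G|$ elements is independent in $M_m$.
\end{theorem}

\begin{proof}
Choose $\eps_0\le\eps/4$ with $1/\eps_0$ a positive integer, and let $\Sigma$ be the set of $\eta$-spread representations. Suppose that $T$ is dependent and $\delta\le a-\eps$. For generic $\Gamma$ the kernel $K(\C^T,\Gamma)$ lies in $A_\Sigma$, so $k(\C^T\cap A_\Sigma,m)>0$.

If $1/\eta\ge200\eps_0^{-4}$, then Proposition \ref{prop:amp} provides a nonzero $\eta$-spread right ideal $I$ with
\[k(\C^T\cap I,m')\ge\frac{\eps_0^5}{3136}\dim I,\qquad m'_\rho\ge(\delta+\eps_0)d_\rho\quad(\rho\in\Sigma).\]
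For $\eta$ small in terms of $\eps_0$, this contradicts Lemmas \ref{lem:deg} and \ref{lem:res}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\eta\le\eps/3$ be given by Theorem \ref{thm:spread} for $\eps/3$. Choose an integer $N$ with $2/(\eta\sqrt N)\le\eps/3$, and put $n=N!$.

Assume (1) and take $h=x$. For $1\le j\le N$, the element $h^j$ has more than $N$ conjugates. Otherwise $y^n$ would act trivially on its conjugacy class, and so would commute with $h^j$ and with $h^n$.

Let $\mu(\rho)d_\rho$ be the largest multiplicity of an eigenvalue $\lambda$ of $\rho(h)$, and let $\chi_\rho$ be the character of $\rho$. Then
\[\mu(\rho)\le\frac1{d_\rho}\Big\|\frac1N\sum_{i=1}^N\lambda^{-i}\rho(h^i)\Big\|_2^2\le\frac1{N^2}\sum_{i,j=1}^N\frac{|\chi_\rho(h^{i-j})|}{d_\rho}.\]
By column orthogonality, the Plancherel mean of $|\chi_\rho(g)/d_\rho|^2$ is the reciprocal of the number of conjugates of $g$. So the Plancherel mean of $\mu(\rho)$ is at most $1/N+1/\sqrt N\le2/\sqrt N$. By Markov's inequality, the representations that are not $\eta$-spread have Plancherel measure at most $\eps/3$.

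Put $a=d/|G|+\eps/3$. If $a>1$, use all of $\C[G]$. Otherwise let $m_\rho=\lceil ad_\rho\rceil$ when $\rho$ is $\eta$-spread, and $m_\rho=d_\rho$ when it is not. By Theorem \ref{thm:spread}, every $d$-element set is independent in $M_m$. The rank of $M_m$ is at most $(a+\eta+\eps/3)|G|\le d+\eps|G|$.

Finally, suppose that (1) fails. Then the $n$-th powers generate an abelian normal subgroup, and the quotient has exponent dividing $n$. By the solution of the restricted Burnside problem \cite{HH,Zel}, the finite $r$-generator groups of exponent dividing $n$ have order bounded in terms of $r$ and $n$. If $b_r$ is such a bound, then (2) implies (1).
\end{proof}

\section{Quasirandom groups}

Theorem \ref{thm:spread} requires the exceptional representations to occur with full multiplicity, a condition that is not preserved by duality. For quasirandom groups we avoid exceptions by a different estimate. Throughout this section $G$ is $D$-quasirandom, $\Sigma$ is the set of its nontrivial irreducible representations, and $I=eA\subseteq A_\Sigma$ is a right ideal.

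\subsection{A Gaussian element of the group algebra}

Let $Z=|G|^{-1/2}\sum z_gg$, where the $z_g$ are centered and jointly Gaussian, $z_{g^{-1}}=\overline{z_g}$, and $\EE z_gz_{g'}$ is $1$ if $gg'=1$ and $0$ otherwise. Thus $|G|^{1/2}Z$ is a standard Gaussian vector among the self-adjoint elements of $A$. By the Plancherel formula, each $Z_\rho$ is a GUE matrix, normalized so that its limiting spectral distribution is the semicircle law on $[-2,2]$.

Random convolution operators of this kind, and their asymptotic freeness, were studied by Adamczak \cite{Ada}. We need freeness from $P_T$, with an error measured relative to $\dim I$. Let $p$ be a projection of trace $\delta$ and let $s$ be a standard semicircular element free from $p$, in a von Neumann algebra with tracial state $\tau$.

\begin{lemma}\label{lem:mom}
For every noncommutative polynomial $W$ in two variables,
\[\big|\EE\tr\big(L_e\,W(P_T,R_Z)\big)-\tau\big(W(p,s)\big)\dim I\big|\le C_W\,D^{-1/2}\dim I,\]
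where $C_W$ depends only on $W$.
\end{lemma}

\begin{proof}
We may take $W(p,s)=p^{i_q}s\cdots sp^{i_1}sp^{i_0}$ with each $i_j\in\{0,1\}$. By Wick's formula, the expectation is a sum over the pairings $\pi$ of $\{1,\ldots,q\}$. Given $\pi$, choose an independent uniform element of $G$ for each pair, and place it in one position of the pair and its inverse in the other. This produces $g_1,\ldots,g_q$. Let $x_0\in G$ be uniform and independent of these, and put $x_j=x_{j-1}g_j$. The contribution of $\pi$ is
\[|G|\;\EE\Big[e(x_0x_q^{-1})\prod_{j:\,i_j=1}1_T(x_j)\Big].\]

If $\pi$ is noncrossing, then $x_0,\ldots,x_q$ is a closed walk around a tree whose vertices carry independent uniform elements of $G$. The contribution is $\delta^{v(\pi)}\dim I$, where $v(\pi)$ counts the vertices visited at some time $j$ with $i_j=1$. The sum of $\delta^{v(\pi)}$ over noncrossing pairings is $\tau(W(p,s))$, by the formula for mixed moments of free variables \cite[Lecture 14]{NS}.

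Suppose that $\pi$ has a crossing, and put $y=x_0x_q^{-1}$. After conditioning on the variables outside two crossing pairs, we have
\[g_1\cdots g_q=a_0\,g\,a_1\,g'\,a_2\,g^{-1}a_3\,g'^{-1}a_4\]
with $g,g'$ independent and uniform. For an irreducible representation $\sigma$, two applications of Schur orthogonality show that the mean of $\chi_\sigma$ on this word is $\chi_\sigma(a_2a_1a_4a_0a_3)/d_\sigma^2$. Now $y$ is a uniformly random conjugate of $(g_1\cdots g_q)^{-1}$. So $\EE\,\sigma(y)$ is a scalar of modulus at most $d_\sigma^{-2}$.

Let $v\in V_\rho$ be a unit vector, with $\rho\in\Sigma$. The invariant component of $v\otimes\bar v$ in $\rho\otimes\bar\rho$ has squared norm $1/d_\rho$, and all other constituents have degree at least $D$. Therefore
\[\EE\,|\langle\rho(y)v,v\rangle|^2\le d_\rho^{-1}+D^{-2}\le2/D.\]
By Fourier inversion, $|G|\,|e(y)|\le\sum_\rho d_\rho\sum_v|\langle\rho(y)v,v\rangle|$, where $v$ runs over an orthonormal basis of $Y_\rho$. Hence $\pi$ contributes at most $\sqrt{2/D}\,\dim I$ in modulus.
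\end{proof}

\begin{proposition}\label{prop:qr}
For all $\eps,\kappa>0$, the following holds once $D$ is large enough. If $T\subseteq G$ and $m_\rho\ge(\delta+\eps)d_\rho$ for all $\rho\in\Sigma$, then $k(\C^T\cap I,m)\le\kappa\dim I$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence of counterexamples with $D\to\infty$ and $\delta\to\delta_0\le1-\eps$. Take $p$ of trace $\delta_0$. Choose $c\in(-2,2)$ so that $(c,2]$ has semicircular measure $\delta_0+\eps/2$, and let $F(t)=\min(1,\exp(c-t))$.

The powers of $pF(s)p$ decrease to the projection $p\wedge1_{(-\infty,c]}(s)$. For free projections one has $\tau(p\wedge p')=\max(0,\tau(p)+\tau(p')-1)$ (see \cite[\S3.6]{VDN}), which in our case is zero. So we can fix $q$ with $\tau((pF(s)p)^{2q})<\kappa/2$.

There are real polynomials $F_0\ge F$ on $\R$ that are arbitrarily close to $F$ on $[-2,2]$: approximate $F$ from above on $[-3,3]$ and add a high even power of $2t/5$. Fix one with $\tau((pF_0(s)p)^{2q})<\kappa/2$, and put $B=P_TF_0(R_Z)P_T$. The free moments are polynomials in the trace of $p$, so Lemma \ref{lem:mom} gives
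\[\EE\tr(L_eB^{2q})\le(\kappa/2+o(1))\dim I.\]

Let $V_\rho^+$ be the sum of the eigenspaces of $Z_\rho$ with eigenvalue greater than $c$, and let
\[K=\{f\in\C^T\cap I: f_\rho V_\rho^+=0\text{ for all }\rho\}.\]
A unit vector $f\in K$ lies in the spectral subspace of $R_Z$ for $(-\infty,c]$. Hence $\langle Bf,f\rangle\ge1$, and $\langle B^{2q}f,f\rangle\ge1$ by Jensen's inequality. Since $B^{2q}\ge0$ and $K\subseteq I$, we obtain $\dim K\le\tr(L_eB^{2q})$.

Choose the columns of $\Gamma_\rho$ to span as much of $V_\rho^+$ as possible. Then
\[k(\C^T\cap I,m)\le\dim K+\sum_{\rho\in\Sigma}\max(0,\dim V_\rho^+-m_\rho)\dim Y_\rho.\]
By Wigner's semicircle law, $\dim V_\rho^+/d_\rho\to\delta_0+\eps/2$ in probability as $d_\rho\to\infty$. As every $d_\rho$ here is at least $D$, the last sum has expectation $o(\dim I)$. Taking expectations gives a contradiction.
\end{proof}

\subsection{An asymptotic Chebotarev theorem}

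\begin{proof}[Proof of Theorem \ref{thm:C}]
Choose $\eps_0\le\eps/4$ with $1/\eps_0$ a positive integer. Suppose that $T$ is dependent in $M_m$ and $\delta\le a-\eps$. Let $E$ be the image of $\C^T$ under the projection $A\to A_\Sigma$. The kernel of this projection consists of the constant functions, and $T\ne G$, so it is injective on $\C^T$. Thus $k(E,m)>0$.

For large $D$, Proposition \ref{prop:amp} gives a nonzero right ideal $I\subseteq A_\Sigma$ and a type $m'$, with $m'_\rho\ge(\delta+\eps_0)d_\rho$ on $\Sigma$, such that $k(E\cap I,m')\ge(\eps_0^5/3136)\dim I$. The space $E\cap I$ contains $\C^T\cap I$ with codimension at most one, and $\dim I\ge D$. Therefore
\[k(\C^T\cap I,m')\ge\Big(\frac{\eps_0^5}{3136}-\frac1D\Big)\dim I,\]
which contradicts Proposition \ref{prop:qr} when $D$ is large. This proves the assertion about independent sets. Applied to $m^*$, with $1-b$ in place of $a$, it gives the assertion about spanning sets, by \S\ref{sec:types}.

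For item (2), choose the bases so that every selection of basis vectors is a generic point of the corresponding $\Omega_m$. These are finitely many dense open conditions. Given $f\ne0$, let $\gamma$ be the maximum in the statement. The basis vectors indexing the zero columns of the matrices $f_\rho$ form a point $\Gamma$ with $f\Gamma=0$, whose type satisfies $m_\rho\ge(1-\gamma)d_\rho$ on $\Sigma$. So $\supp f$ is dependent in $M_m$, and item (1) gives $|\supp f|>(1-\gamma-\eps)|G|$.
\end{proof}

\begin{remark}
We have not determined the true order of the error $\eps|G|$, nor which groups satisfying a law $x^ny^n=y^nx^n$ obey the conclusion of Theorem \ref{thm:B}. Cyclic groups do, by the Vandermonde determinant, and the groups of Example \ref{ex:dihedral} do not. The proofs use both generic parameters and a Hermitian structure, so they make no claim about group codes over a fixed finite field.
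\end{remark}

\end{document}
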